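\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\bfami}{\mathcal B}
\newcommand{\efami}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Discriminant knot groups of equisingular families]
{On the discriminant knot group of equisingular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1972 Brieskorn asked whether the local fundamental group of the
discriminant complement of an isolated hypersurface singularity stays the
same along the $\mu$-constant stratum. L\"onne proved this for plane curves
of multiplicity at most $3$. We prove it in every dimension and multiplicity
for Whitney equisingular families, and for $\mu$-constant families whose
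general member is Newton non-degenerate. In these families even the braid
monodromy group is constant. For arbitrary $\mu$-constant families the
question remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the base of the semi-universal unfolding of an isolated
hypersurface singularity, $D\subset S$ the discriminant, and $\pi_1^s(S-D)$
the local fundamental group of its complement at a point $s$. Among the
problems which Brieskorn collected for the Carg\`ese conference
\cite{Bri} is the following.
\begin{quote}
Does $\pi_1^s(S-D)$ stay the same when $s$ moves in the $\mu$-constant
stratum?
\end{quote}
Following L\"onne we call this group the \emph{discriminant knot group}.

The group can be computed from a generic plane section of $D$, but Pham
\cite{Pham} showed that the topological type of such a section may change
along the stratum. L\"onne \cite{L18} overcame this for plane curves of
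multiplicity at most $3$. From the normal forms he constructed non-generic
sections whose type does not change, and he showed that they determine the
braid monodromy. We know of no published result which goes further.

In this article there is no restriction on dimension or multiplicity. By a
\emph{family} we mean a holomorphic family $f_s$, $s\in\CC,0$, of germs
$\CC^n,0\to\CC,0$ with an isolated critical point at the origin. It is induced
by an arc in $S$. We call its discriminant knot group \emph{constant} if the
natural map $\pi_1^s(S-D)\to\pi_1^0(S-D)$ is bijective for all small $s$. This
follows from the constancy of the braid monodromy group, which is defined in
Section~\ref{zariski}. We write $\mu^{(i)}$ for the Milnor number of the
restriction to a general $i$-plane, with $\mu^{(0)}=1$, and
$\mu^*=(\mu^{(n)},\dots,\mu^{(1)})$.

\begin{thm}\label{main}
The braid monodromy group and the discriminant knot group of a $\mu$-constant
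family $f_s$ are constant in each of the following cases.
\begin{enumerate}
\item[(a)] The sequence $\mu^*(f_s)$ is constant.
\item[(b)] The family lies in a space $f_0+\CC\psi_1+\dots+\CC\psi_r$ on which
$\mu$ is constant near $f_0$, and each $\psi_i$ is a product of two germs
vanishing at $0$.
\item[(c)] The germ $f_s$ is Newton non-degenerate for $s\neq0$.
\end{enumerate}
\end{thm}

Condition (a) is equivalent to Whitney equisingularity \cite{T73,BS76}, and it
holds in the examples of Pham. In (b) the $\psi_i$ may for instance be
monomials, and no non-degeneracy is assumed. The family
$x^5+sxy^6+y^7z+z^{15}$ of Brian\c con and Speder \cite{BS75} violates (a) and
satisfies (b).

For many singularities the theorem answers the question completely.

\begin{cor}\label{strata}
The discriminant knot group is constant along the whole germ of the
$\mu$-constant stratum of $f$ in the following cases.
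\begin{enumerate}
\item[(i)] $f$ is stably equivalent to a germ whose projectivised tangent cone
has at most finitely many singular points. This includes all plane curves, all
surfaces with reduced tangent cone, and all singularities of modality at
most~$2$.
\item[(ii)] $f$ is semi-quasi-homogeneous.
\end{enumerate}
\end{cor}

In particular this settles the unimodal case, proposed in \cite{L18} as the
next step. It also shows that the presentations found in \cite{L07} for
Brieskorn--Pham polynomials hold for their $\mu$-constant deformations.

All these results come from one reduction step.

\begin{thm}\label{reduction}
Let $z$ be a coordinate such that the Milnor numbers of $f_s$ and of
$f_s|_{z=0}$ are finite and independent of $s$. Then $f_s+\tau z^2$ is a
$\mu$-constant family for all small $\tau\neq0$. If it has constant braid
monodromy group for all small $\tau\neq0$, then so has $f_s$.
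\end{thm}

Like L\"onne we use a possibly non-generic discriminant curve, here the curve
of critical values of $f_s+bz$. We do not try to make it equisingular. Singular
points may split off for $s\neq0$, and we show that their braids are redundant.
The critical values colliding at such a point lie in a small cluster. This
cluster can be followed back to small $b$, and from there into the unfolding of
$f_s+\tau z^2$, where the hypothesis applies. The idea of studying $f$ by means
of $f+\tau z^2$ and the polar curve is due to Gabrielov \cite{Gab}, who used it
to compute intersection matrices. The control of polar curves in families is
due to Teissier \cite{T73,T77}.

We have not been able to decide the question of Brieskorn in full. By
Theorem~\ref{main}, a counterexample needs corank at least $3$, a jump of
$\mu^*$, and a general member which is Newton degenerate.

\section{Review of the results of Teissier}\label{teissier}

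We use coordinates $(x,z)\in\CC^{n-1}\times\CC$. Critical points are counted in
a fixed small neighbourhood of the origin. The \emph{polar curve} of a function
$g$ is the scheme $\Pi_g=\{\partial g/\partial x=0\}$. On it we consider the
functions
\[
z,\qquad u=g,\qquad \xi=\partial g/\partial z,
\]
which satisfy $du=\xi\,dz$ on every branch. If $\mu$ and $\mu'$ are the Milnor
numbers of $g$ and $g|_{z=0}$, the intersection numbers at the origin are
therefore
\begin{equation}\label{numbers}
(\Pi_g\cdot z)=\mu',\qquad(\Pi_g\cdot\xi)=\mu,\qquad(\Pi_g\cdot u)=\mu+\mu'.
\end{equation}
In this section and the next we assume
\begin{equation}\tag{H}
\mu=\mu(f_s)\text{ and }\mu'=\mu(f_s|_{z=0})
\text{ are finite and independent of }s.
\end{equation}
We need the constancy of the polar quotients, cf.\ \cite{T77}, in a uniform
version.

\begin{lemma}\label{models}
There are finitely many pairs $(q,\gamma)$, with $q=l/k>1$ in lowest terms and
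$\gamma\neq0$, such that every point of $\Pi_{f_s}-\{0\}$ with $z,s$ small
satisfies
\[
u^k/z^l=\gamma+o(1),\qquad z\xi/u=q+o(1)\qquad\text{as }(z,s)\to0
\]
for exactly one of them. We call these pairs the \emph{models}.
\end{lemma}

\begin{proof}
The polar curves sweep out a complete intersection surface which is flat over
the $s$-axis. The total intersection numbers with $z,\xi,u$ are conserved, and
by \eqref{numbers} and (H) they are concentrated at the origin for every $s$.
Hence $z,\xi,u$ vanish on the surface only along the $s$-axis.

Consider one of the germs which form the normalisation of the reduced surface,
and an irreducible curve $E$ on it over the $s$-axis. The curve $s=\rm const$
through a general point of $E$ is smooth and transversal to $E$, and on it
$du=\xi\,dz$. So $z\xi/u$ has order zero along $E$ and takes there the value
$\ord_Eu/\ord_Ez>1$. By normality it is a unit. All curves $E$ pass through the
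base point of the germ, so the value is a number $q=l/k$ independent of $E$.
Then $u^k/z^l$ has order zero along every $E$ and is a unit as well. Let
$\gamma$ be its value at the base point.
\end{proof}

\begin{cor}\label{inner}
There is $\tau_0>0$ such that, for small $s$ and $|t|\leq\tau_0$, the origin is
the only singular point on the zero level of $f_s+tz^2$. For $t\neq0$ its
Milnor number is independent of $s$ and $t$.
\end{cor}

\begin{proof}
Any other critical point has $z\neq0$ and $\xi/z=-2t$. For a model with
$q\leq2$ the quotient $\xi/z$ is bounded away from zero. So for small $\tau_0$
the point belongs to a model with $q>2$, and its critical value $u-z\xi/2$ is
not zero. Moreover $|t|\asymp|z|^{q-2}$, so the point stays away from the
origin as long as $t$ stays away from zero.
\end{proof}

\begin{lemma}\label{shift}
Let $\mu^*(f_s)$ be constant and let $z$ be a general linear form. Then {\rm(H)}
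holds, and for all small $\tau\neq0$ the family $f_s+\tau z^2$ has
\[
\mu^{(i)}(f_s+\tau z^2)=\mu^{(i-1)}(f_0),\qquad 1\leq i\leq n.
\]
\end{lemma}

\begin{proof}
For a germ $g$ with an isolated critical point and general $z$, the polar curve
is transversal to $z=0$ \cite{T77}. Thus $\ord\xi\geq\ord z$ on each branch,
and for general $\tau$
\[
\mu(g+\tau z^2)=\big(\Pi_g\cdot(\xi+2\tau z)\big)=(\Pi_g\cdot z)=\mu(g|_{z=0}).
\]
Apply this to the restriction of $f_s$ to a general $i$-plane. It shows that
the general, hence minimal, value of $\mu^{(i)}(f_s+\tau z^2)$ as $z$ and
$\tau$ vary is $\mu^{(i-1)}(f_s)$. If $z$ and $\tau$ are general for $f_0$,
semi-continuity gives
\[
\mu^{(i-1)}(f_s)\leq\mu^{(i)}(f_s+\tau z^2)\leq\mu^{(i)}(f_0+\tau z^2)
=\mu^{(i-1)}(f_0),
\]
and the outer terms agree. In the same way (H) follows from
$\mu^{(n-1)}(f_s)\leq\mu(f_s|_{z=0})\leq\mu^{(n-1)}(f_0)$.
\end{proof}

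\section{Existence of suitable clusters of critical values}\label{clusters}

For every model we fix $\alpha$ with $\alpha^k=\gamma$. For $v\neq0$ we put
\[
a=v^k,\qquad c=\alpha v^l,\qquad m=c/a.
\]
Then $(a,c)$ is a point of the curve $u^k=\gamma z^l$, and $qm$ is the slope
there. Subtracting a tangent parabola from a function $g$ we get
\[
g_{v,t}\quad=\quad g-c-qm(z-a)+t(z-a)^2 .
\]
The critical points of $g_{v,t}$ are the points of $\Pi_g$ where
\begin{equation}\label{crit}
2t(z-a)=qm-\xi,
\end{equation}
and the critical value at such a point is
\begin{equation}\label{value}
u-c-\tfrac12(z-a)(\xi+qm).
\end{equation}
We rescale by
\[
y=z/a-1,\qquad\hat u=u/c,\qquad\hat\xi=\xi/m,\qquad
\chi=\chi(v,t)=\big(q(q-1)+2ta/m\big)^{-1}.
\]
Then \eqref{crit} becomes
\begin{equation}\label{rescaled}
y+\chi\big(\hat\xi-q-q(q-1)y\big)=0,
\end{equation}
and the critical value is $cw$ with $w=\hat u-1-\frac12y(\hat\xi+q)$. These
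formulas also make sense for $\chi=0$, which corresponds to $t=\infty$.

Let $0<\delta<\frac12$ and let $s,v$ be small. On the part of $\Pi_{f_s}$ over
the disc $|y|\leq\delta$, the function $\hat u/(1+y)^q$ is by
Lemma~\ref{models} close to $0$, to $\infty$, or to one of finitely many
constants. The part where it is close to $1$ will be called the \emph{window}
of $v$. It is a finite cover of the disc, of a degree $d$ independent of $s$
and $v$, and on it
\begin{equation}\label{asym}
\hat u=(1+y)^q+o(1),\qquad\hat\xi=q(1+y)^{q-1}+o(1)\qquad\text{as }(s,v)\to0.
\end{equation}

\begin{lemma}\label{phi}
For every $C>0$ there is $\delta$ such that the following holds for small $s,v$
and $|\chi|\leq C$.
\begin{enumerate}
\item[(i)] Equation \eqref{rescaled} has $d$ solutions in the window, counted
with multiplicity. The values of $w$ at these points define a holomorphic map
$\Phi(v,\chi)\in\Sym^d\CC$, which tends uniformly to $0$ as $(s,v)\to0$.
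\item[(ii)] Suppose $f_s|_{z=z_0}$ has $\mu'$ distinct critical values whenever
$|z_0/a-1|\leq\delta$. Then $\Phi(v,\chi)$ consists of $d$ distinct points.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ with $Cq(q-1)\,|(1+y)^{q-2}-1|\leq\frac1{20}$ for
$|y|\leq\delta$. By \eqref{asym} the second summand of \eqref{rescaled} is
bounded by $|y|/20+o(1)$. So all solutions have $y=o(1)$ and hence $w=o(1)$.
Their number is the same as for $\chi=0$. They form a finite flat family over
the parameters, so $\Phi$ is holomorphic.

In (ii) the window consists of the graphs of $d$ holomorphic functions
$\hat u_j(y)$, no two of which agree at any point, and $\hat\xi=\hat u_j'$. For
$\chi=0$ the values are $w=\hat u_j(0)-1$, which are distinct. For $\chi\neq0$
the numbers $\chi w$ are the critical values of
\[
h_j=\tfrac12y^2+\chi\big(\hat u_j-1-qy-\tfrac12q(q-1)y^2\big).
\]
Cauchy's estimate gives $|h_j''-1|\leq\frac1{10}$ on $|y|\leq\delta/2$. So each
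$h_j$ has exactly one critical point $y_j=o(1)$, and on this disc
\[
h_j-h_j(y_j)=\tfrac12(y-y_j)^2e_j^2
\]
with $e_j$ holomorphic and $|e_j-1|\leq\frac1{10}$. By Rouch\'e's theorem
$(y-y_i)e_i+(y-y_j)e_j$ has a zero in the disc. If $h_i(y_i)=h_j(y_j)$, then
$h_i=h_j$ at this zero. Thus $\hat u_i=\hat u_j$ there, and $i=j$.
\end{proof}

Next we have to keep the other critical values away from those of the window.

\begin{lemma}\label{avoid}
For sufficiently small $\tau_0$ there is a finite set $\Theta$ of directions,
both independent of $\delta$, with the following property. Take a sequence of
parameters with $s,v\to0$ and $|t|\leq\tau_0$, and critical points $P$ of
$(f_s)_{v,t}$ outside the window with critical value $o(c)$. Then $t\neq0$
eventually and $t\to0$. If $v>0$ throughout, then $\arg t$ accumulates only
in~$\Theta$.
\end{lemma}

\begin{proof}
We may pass to subsequences. A limit of the points $P$ is a singular point on
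the zero level of some $f_0+tz^2$, so $P\to0$ by Corollary~\ref{inner}. We may
assume that all $P$ belong to one model $(q',\gamma')$, $q'=l'/k'$. Put
$m'=u/z$. If $P$ is the origin, put $m'=0$ and take any model. Then
\begin{equation}\label{slope}
\xi=(q'+o(1))\,m',\qquad (m')^{k'}=(\gamma'+o(1))\,z^{l'-k'}.
\end{equation}
Let $(Z:A)$ and $(M':M)$ be the limits of $(z:a)$ and $(m':m)$ in
$\mathbb P^1$. Since \eqref{value} is $o(c)$, we get
\begin{equation}\label{moebius}
M'\big((2-q')Z+q'A\big)=M\big((2-q)A+qZ\big).
\end{equation}
This is the graph of an automorphism of $\mathbb P^1$, because
$(2-q)(2-q')-qq'=4-2q-2q'\neq0$. Note also that $ZAM'M\neq0$ forces $q=q'$, by
comparison of $|m'|\asymp|z|^{q'-1}$ with $|m|\asymp|a|^{q-1}$.

If $Z=A$, then $M'=M$ by \eqref{moebius}, and $P$ would lie in the window. So
$Z\neq A$. If $qM=q'M'$, then \eqref{moebius} gives $q(q'-1)Z=q'(q-1)A$. All
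four numbers are then non-zero, hence $q=q'$ and $Z=A$. So $qM\neq q'M'$, and
neither side of \eqref{crit} has cancellation in its leading term. We
distinguish two cases.

\emph{Suppose $AM\neq0$.} Then \eqref{crit} gives
\[
t=(\kappa+o(1))\,\frac ma,\qquad\kappa=\frac{q-q'M'/M}{2(Z/A-1)}\neq0.
\]
Only finitely many values of $\kappa$ can occur. If $ZM'=0$, this is clear from
\eqref{moebius}. Otherwise $q=q'$. For $q=2$ equation \eqref{moebius} gives
$\kappa=-1$. For $q\neq2$ we have $(M'/M)^k=(\gamma'/\gamma)(Z/A)^{l-k}$. This
irreducible curve is not of bidegree $(1,1)$, so it meets \eqref{moebius} in
finitely many points. For $v>0$ the argument of $m/a$ is fixed, so $\arg t$ has
finitely many possible limits.

\emph{Suppose $AM=0$.} Then \eqref{moebius} leaves at most two possibilities
for the limits, both with $ZM'\neq0$. Hence $t=(\kappa+o(1))\,m'/z$ with
$\kappa\neq0$ from a finite set. If $q'\neq2$, then $A$ and $M$ do not both
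vanish, so $z/a$ or $m'/m$ has a non-zero limit from a finite set. For $v>0$
this and \eqref{slope} leave finitely many limits for $\arg z$ and $\arg m'$,
and thus for $\arg t$.

We have $|t|\asymp|a|^{q-2}$ in the first case and $|t|\asymp|z|^{q'-2}$ in the
second. The exponent is not negative, since $t$ is bounded. If it is zero, then
$t$ tends to one of finitely many non-zero constants, which we exclude by the
choice of $\tau_0$. So it is positive, and all claims follow.
\end{proof}

We collect what will be used later. Here $\delta$ is chosen for $C$ as in
Lemma~\ref{phi}, and $\Delta_v$ is the closed disc of radius $\varepsilon|c|$
about $0$.

\begin{prop}\label{exist}
There are a closed sector $\Omega\subset\{|t|<\tau_0\}$ with vertex $0$ and a
constant $C$ as follows. For each $\tau\in\Omega-\{0\}$ there is
$\varepsilon>0$ such that for all models and all small $s,v$:
\begin{enumerate}
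\item[(i)] If $t=\tau$, or if $v>0$ and $t\in\Omega$, then
$|\chi(v,t)|\leq C/5$. The critical values of $(f_s)_{v,t}$ in $\Delta_v$ are
exactly $c\,\Phi(v,\chi(v,t))$, and they lie in the interior.
\item[(ii)] For small $b\neq0$ the discs $(1-q)c+\Delta_v$, taken for all
models and all $v$ with $qm=-b$, are disjoint. The critical values of $f_s+bz$
are the points $(1-q)c+c\,\Phi(v,\chi(v,0))$ in their interiors.
\end{enumerate}
\end{prop}

\begin{proof}
Let the directions of $\Omega$ avoid $\Theta$ and the directions of the numbers
$-\alpha$. For $v>0$ and $t\in\Omega$ the number $ta/m=tv^{2k-l}/\alpha$ lies
in a closed cone which contains no negative real number. For $t=\tau$ it equals
$\tau/\alpha$, or it tends to $0$ or $\infty$ with $v\to0$. This bounds $\chi$.
If $\Delta_v$ contained a critical value from outside the window for
arbitrarily small $\varepsilon,s,v$, we would get a sequence contradicting
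Lemma~\ref{avoid}. Together with Lemma~\ref{phi} this proves (i).

For $qm=-b$ we have $f_s+bz=(f_s)_{v,0}+(1-q)c$. A critical point of $f_s+bz$
belongs to some model. As $k$ and $l$ are coprime, there is a $k$-th root $v'$
of $z$ with $u\sim\alpha(v')^l$, and then $-b=\xi\sim q\alpha(v')^{l-k}$. So
the point lies in the window of some $v\sim v'$ with $qm=-b$.

Finally $c^{l-k}=(-b/q)^l/\gamma$. So the ratio of two centres with different
$q$ tends to $0$ or $\infty$. For equal $q$ it lies in a fixed finite set. It
is $1$ only if $\gamma$, $c$ and $a=c/m$ agree, that is, for the same model and
the same $v$. Hence the discs are disjoint for small $\varepsilon$.
\end{proof}

If $v$ and $b$ range over compact sets not containing $0$, then the windows,
the map $\Phi$ and these conclusions persist when $f_s$ is replaced by a
sufficiently close function $g$, and $t$ is varied slightly.

\section{The Zariski theorem}\label{zariski}

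Let $f_s$ be a $\mu$-constant family. We use the versal unfolding by the
functions $f_s+p$, where $p$ is a small polynomial of degree at most
$\max(\mu,2)$, and we identify parameters with functions. The
\emph{bifurcation set} $\bfami$ consists of the functions with fewer than $\mu$
distinct critical values. A general small linear perturbation of $f_0$ is not
in $\bfami$: it is Morse, and the derivative of a critical value with respect
to the perturbation is the position of the critical point.

Let $W$ be a connected open set of parameters. Along loops in $W-\bfami$ the
critical values describe braids, which form the \emph{braid monodromy group}
of $W$. All sufficiently small connected neighbourhoods of $f_s$ give the same
group, the braid monodromy group of $f_s$. We call such neighbourhoods
\emph{small}. The braid monodromy group of the family is \emph{constant} if,
for a small neighbourhood $U$ of $f_0$ and all $s$ near $0$, a small
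neighbourhood $U_s\subset U$ of $f_s$ has the same group as $U$. The same
definition applies to several parameters.

\begin{thm}[Zariski, van Kampen \cite{vK}, cf.\ \cite{L18}]
Let $g\notin\bfami$ be close to $f_s$ and let $F_\mu$ be the fundamental group
of the complement of its critical values. The discriminant knot group of $f_s$
is the quotient of $F_\mu$ by the relations $\omega=\beta(\omega)$, for
$\omega\in F_\mu$ and $\beta$ in the braid monodromy group of $f_s$.
\end{thm}

So it suffices to prove that the braid monodromy group is constant. This
property does not depend on the versal unfolding, since each is the product of
the semi-universal one with a smooth factor. It is not affected by families of
coordinate changes or by adding squares of new variables.

Nor is it affected by adding terms of order greater than $2\mu$. Indeed, the
quotient by the relative Jacobian ideal $J$ is free over $\CC\{s\}$, and its
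fibres are annihilated by $\mm^\mu$, where $\mm=(x,z)$. So such terms lie in
$\mm J^2$. By Tougeron's implicit function theorem \cite{Tou} they can be
removed by a family of coordinate changes.

We use the theorem of Zariski in the following elementary form.

\begin{lemma}\label{fibre}
Let $R$ be a closed disc or annulus, $N$ an open ball, and
$\efami\subset R\times N$ a hypersurface which misses $\partial R\times N$. For
$p\in N$ outside a proper analytic subset, the map
$\pi_1(R\times\{p\}-\efami)\to\pi_1(R\times N-\efami)$ is surjective.
\end{lemma}

\begin{proof}
Let $N'\subset N$ be the complement of the branch locus of $\efami$. The part
of $R\times N-\efami$ over $N'$ carries the whole fundamental group. It is a
fibre bundle, and a point of $\partial R$ gives a section. Loops in this
section become trivial over $N$.
\end{proof}

\begin{cor}\label{lines}
\begin{enumerate}
\item[(i)] Let $U$ be a small neighbourhood of $f_0$ and $L$ a linear form with
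$f_0+bL\in U-\bfami$ for $0<|b|\leq r$. There is a ball $N$ about $f_0$ such
that, for general $g\in N$, the loops in the disc $g+bL$, $|b|\leq r$, give the
whole braid monodromy group of $U$.
\item[(ii)] In a $\mu$-constant family $f_p$ over a connected manifold, the
braid monodromy group is locally constant outside a proper analytic subset.
\end{enumerate}
\end{cor}

\begin{proof}
For (i) apply the lemma to the pre-image of $\bfami$ under $(b,g)\mapsto g+bL$.
The slice $b=0$ already gives the whole group.

For (ii) choose $L$ such that the discriminant of the critical values of
$f_p+bL$ is not identically zero. Write it as $b^e\theta(p,b)$ with
$\theta(p,0)\not\equiv0$, and suppose $\theta(p_0,0)\neq0$. For $p$ near $p_0$,
a disc $f_p+bL$ of fixed radius meets $\bfami$ only at its centre. So for $g$
close to $f_p$ the disc $g+bL$ meets $\bfami$ only close to $f_p$, and (i)
applies.
\end{proof}

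We must be able to treat some critical values without regard to the others. A
\emph{cluster} of $g\in W$ is a closed disc $\Delta\subset\CC$ with no critical
value of $g$ on its boundary and only simple ones inside. A braid of the
critical values in $\Delta$ is \emph{realised in $W$} if its trivial extension
belongs to the braid monodromy group of $W$ at a base point $g'\notin\bfami$
close to $g$.

\begin{lemma}\label{realised}
\begin{enumerate}
\item[(i)] Being realised in $W$ does not depend on $g'$, and it is preserved
by transport along any path of clusters in $W$.
\item[(ii)] Suppose $g_*\in W$ has no critical value on $\partial\Delta$. If
$\Delta$ is a cluster along a loop close to $g_*$, the resulting braid in
$\Delta$ is realised in $W$.
\item[(iii)] Suppose $g_*$ has a single singular point on its zero level, and
$W$ is a sufficiently small neighbourhood of $g_*$. A braid in a cluster near
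$0$ is realised in $W$ if and only if it belongs to the braid monodromy group
of that singular point.
\end{enumerate}
\end{lemma}

\begin{proof}
A path of clusters can be pushed off $\bfami$. Its braid then carries the
initial disc to the final one, and conjugation by it acts on braids in the disc
as the transport does. This proves (i).

The polynomials of degree at most $\mu$ map onto the sum of the Jacobian
algebras of $g_*$, which has length $\mu$. So a neighbourhood of $g_*$ is the
product of the bases of the semi-universal unfoldings of its critical points
and a smooth factor. Each critical value depends only on its own factor. We can
therefore change any loop so that it is constant and general in the factors
whose critical value lies outside $\Delta$, respectively differs from $0$. This
gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
The first assertion is Corollary~\ref{inner}. For the second we add
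$z^{2\mu}L(x)$ to the family, with $L$ a general linear form. This affects
neither hypothesis nor conclusion, since $\mu(f_s+\tau z^2)\leq\mu$. The pairs
$(z_0,z_0^{2\mu}L)$ fill an open set as $z_0$ and $L$ vary. So we may assume
that $f_0|_{z=z_0}$ has $\mu'$ distinct critical values for all small
$z_0\neq0$. The same then holds for $f_s$, with a bound on $z_0$ depending on
$s$. By Lemma~\ref{phi} and Proposition~\ref{exist} we have
$f_0+bz\notin\bfami$ for small $b\neq0$.
\medskip

\emph{Step 1: the choices.}
Let $U$ be a small neighbourhood of $f_0$. Let $\mathcal Z$ be the exceptional
set of Corollary~\ref{lines}(ii) for the family $f_s+tz^2$, $0<|t|<\tau_0$.
Choose a small $\tau$ in the interior of $\Omega$ such that $\mathcal Z$ does
not contain the line $t=\tau$, and a small neighbourhood $W_0$ of
$f_0+\tau z^2$.

Choose $r_0$ so small that Corollary~\ref{lines}(i) applies to the disc
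$f_0+bz$, $|b|\leq r_0$. We also require, for $0<|qm|\leq r_0$, that
Proposition~\ref{exist} applies, that Lemma~\ref{phi}(ii) applies to $f_0$, and
that $(f_0)_{v,\tau}\in W_0$.

Now let $s\neq0$ be small. Then $f_s\in N$, $(s,\tau)\notin\mathcal Z$ and
$(f_s)_{v,\tau}\in W_0$, and Lemma~\ref{phi}(ii) applies to $f_s$ on the
circles $|qm|=r_0$. Let $U_s\subset U$ be a small ball about $f_s$. We have to
show that $U_s$ and $U$ have the same group.

The set of $t$ with $(s,t)\in\mathcal Z$ is discrete in the punctured disc.
Avoiding it, we join $\tau$ inside $\Omega$ to a point $\tau'\neq0$ with
$f_s+\tau'z^2\in U_s$, and we continue straight to $0$. By compactness the
resulting path $f_s+tz^2$ runs successively through open sets
\[
W_0,\ W_1,\ \dots,\ W_p,\ U_s
\]
with the following properties. The sets $W_1,\dots,W_p$ are small
neighbourhoods of points of the path, and $W_p\subset U_s$. Of two consecutive
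$W_i$ one contains the other, and both give the same braid monodromy group for
the critical values near $0$. For $W_0\supset W_1$ this is the hypothesis of
the theorem. For the other pairs it holds because we avoid $\mathcal Z$.

Choose $r_1<r_0$ so small that Lemma~\ref{phi}(ii) applies to $f_s$ on the
circles $|qm|=r_1$, and that $f_s+bz$ and $(f_s)_{v,0}$ lie in $U_s$ for
$|b|,|qm|\leq r_1$. For each model let $v_1>0$ be the point with $|qm|=r_1$. We
require also that the path $(f_s)_{v_1,t}$ still runs through
$W_0,\dots,W_p,U_s$. Finally choose a general $g$ so close to $f_s$ that all
this holds for $g$ in the range $r_1\leq|qm|\leq r_0$. From now on $\Phi$
refers to $g$.
\medskip

\emph{Step 2: moving the braids from $t=0$ to $t=\tau$.}
Fix a model and let $R$ be the annulus of all $v$ with $r_1\leq|qm|\leq r_0$.
For $|\lambda|<2$ put
\[
\chi_\lambda(v)=(1-\lambda)\chi(v,0)+\lambda\chi(v,\tau),\qquad
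\Phi_\lambda(v)=\Phi(v,\chi_\lambda(v)).
\]
This is defined, since $|\chi_\lambda|\leq C$. The hypersurface $\efami$ of all
$(v,\lambda)$ for which $\Phi_\lambda(v)$ has a multiple point misses
$\partial R\times\{|\lambda|<2\}$ by Lemma~\ref{phi}(ii). By the same lemma
$\Phi(v_1,\chi)$ has distinct points on the whole disc $|\chi|\leq C$. As this
disc is simply connected, the braid groups of these configurations are
canonically identified.

Let $K_\lambda$ be the group of braids described by $\Phi_\lambda$ along loops
at $v_1$ which avoid $\efami$ and are contractible in $R$. By
Lemma~\ref{fibre},
\[
K_0\subset K_\lambda\qquad\text{for general }\lambda.
\]
Take such a $\lambda$ close to $1$. Then $\chi_\lambda(v)=\chi(v,t(v))$ for a
holomorphic function $t(v)$ uniformly close to $\tau$. The functions
$g_{v,t(v)}$ lie in $W_0$, and their critical values in $\Delta_v$ are
$c\,\Phi_\lambda(v)$. The group $K_\lambda$ is generated by the braids of small
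circles about points of $\efami$, transported to $v_1$ along paths. These are
realised in $W_0$ by Lemma~\ref{realised}(ii) and (i). Hence every element of
$K_0$, regarded as a braid in the cluster $\Delta_{v_1}$ of $g_{v_1,\tau}$, is
realised in $W_0$.
\medskip

\emph{Step 3: moving them back.}
Let $t$ run along the chosen path from $\tau$ to $0$. By
Proposition~\ref{exist}(i) and Lemma~\ref{phi}(ii), the disc $\Delta_{v_1}$ is
a cluster of $g_{v_1,t}$ throughout. Since $|\chi(v_1,t)|\leq C$, transport
along this path is the canonical identification of Step~2. By
Lemma~\ref{realised}(i) and (iii) the elements of $K_0$ are realised
successively in $W_0,\dots,W_p$, and so in $U_s$. Thus every element of $K_0$,
regarded as a braid in the cluster $\Delta_{v_1}$ of $g_{v_1,0}$, is realised
in $U_s$.
\medskip

\emph{Step 4: conclusion.}
The group of $U$ is given by the loops in the disc $g+bz$, $|b|\leq r_0$. These
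are generated by loops in $|b|\leq r_1$, which lie in $U_s$, and by loops which
are contractible in the annulus $r_1\leq|b|\leq r_0$ and based on its inner
circle.

By Proposition~\ref{exist}(ii) the braid of a loop of the second kind is a
product of braids in the disjoint discs $(1-q)c+\Delta_v$. Each factor is
described by $\Phi_0$ along a lift of the loop to one of the annuli $R$.
Subtracting a constant and moving along the inner circle to $v_1$ is a path of
clusters in $U_s$, and it turns the factor into an element of $K_0$. By Step~3
each factor is realised in $U_s$. So the product belongs to the braid monodromy
group of $U_s$.
\end{proof}

\begin{proof}[Proof of the main Theorem]
(a) We use induction on $\sum_i\mu^{(i)}(f_0)$. For $\mu=1$ there is nothing to
prove. For $\mu>1$ Lemma~\ref{shift} provides $\mu^*$-constant families
$f_s+\tau z^2$ for which the sum is smaller by $\mu-1$, and
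Theorem~\ref{reduction} applies.
\medskip

(b) Consider first a $\mu$-constant family $f+s\phi_1\phi_2$ with
$\phi_i(0)=0$. With four new variables put
\[
F=f+\eta_1(z_1-\phi_1)+\eta_2(z_2-\phi_2).
\]
The family $F_s=F+sz_1z_2$ is stably equivalent to the given one, because
\[
F_s=f+s\phi_1\phi_2+(\eta_1+sz_2)(z_1-\phi_1)+(\eta_2+s\phi_1)(z_2-\phi_2).
\]
We add a general form of high degree to $F$. By Bertini's theorem the
restrictions of $F$ to the hyperplanes $z_1=0$, $z_2=0$ and $z_1+z_2=0$ then
have isolated critical points. For
$0<|\tau_3|\ll|\tau_2|\ll|\tau_1|\ll1$ consider
\[
F^1_s=F_s+\tau_1z_1^2,\qquad F^2_s=F^1_s+\tau_2z_2^2,\qquad
F^3_s=F^2_s+\tau_3(z_1+z_2)^2 .
\]
The restrictions of $F_s$ to $z_1=0$ and of $F_s^1$ to $z_2=0$ do not depend on
$s$. The restriction of $F^2_s$ to $z_1+z_2=0$ is that of
$F+(\tau_1+\tau_2-s)z_1^2$. The coefficient is small and non-zero, so the
Milnor number has its general value for $s$ near $0$. Thus
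Theorem~\ref{reduction} applies three times, and it suffices to treat $F_s^3$.

The three squares span the space of quadratic forms $Q(z_1,z_2)$. On this space
$\mu^*(F+Q)$ is constant outside an algebraic hypersurface, which our choice of
the $\tau_i$ avoids. Since $z_1z_2$ lies in the same space, $F^3_s$ is
$\mu^*$-constant, and (a) applies.

In general, take a small polydisc about $f_0$ in $f_0+\sum\CC\psi_i$ on which
$\mu$ is constant. We have just shown that the braid monodromy group is locally
constant on every line parallel to a coordinate axis. Each point is joined to
$f_0$ by a chain of such lines. So its group is the whole group of $f_0$.
\medskip

(c) Let $f_{s_1}$ be a general member. Add general multiples of high powers of
all the coordinates to the family, and drop the terms of still higher degree.
Then $f_{s_1}$ is convenient, and it remains non-degenerate by Sard's theorem.
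Let $V$ be the space spanned by the monomials of at most that degree in its
Newton polyhedron. It contains the family.

By Kouchnirenko's theorem \cite{Kou}, all non-degenerate germs with a given
convenient polyhedron have the same Milnor number. So $\mu(f_{s_1})$ is the
general, hence minimal, value on $V$. It equals $\mu(f_0)$, so $\mu$ is
constant on $V$ near $f_0$. The monomials have degree at least $2$, and (b)
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{strata}]
(i) It suffices to treat arcs through $f$. Indeed, take a Whitney
stratification compatible with $\bfami$ and with the $\mu$-constant stratum.
The braid monodromy group is locally constant on its strata, and every stratum
adjacent to $f$ contains a punctured arc through $f$.

We may assume that $f$ itself has a tangent cone as stated, of degree $\nu$. A
general section by an $i$-plane with $i<n$ has a smooth projectivised tangent
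cone, so $\mu^{(i)}(f)=(\nu-1)^i$. Every $\mu$-constant family has constant
multiplicity by the theorem of Fern\'andez de Bobadilla and Pe\l ka \cite{FP}.
Hence $\mu^{(i)}(f_s)\geq(\nu-1)^i$, and equality holds by semi-continuity. So
we are in case (a). By the classification of Arnol'd \cite{Arn}, a singularity
of modality at most $2$ has corank at most $2$, or corank $3$ and a reduced
cubic part.

(ii) Let $f$ be quasi-homogeneous, and unfold it by a monomial basis of its
Jacobian algebra. By Varchenko \cite{Var} the $\mu$-constant stratum is the
linear space spanned by the basis monomials of weighted degree at least that of
$f$. So we are in case (b). A semi-quasi-homogeneous germ occurs, up to a
change of coordinates and a constant factor, in this stratum arbitrarily close
to its principal part. The claim for it follows by openness of versality.
\end{proof}

\end{document}
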